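\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Cox}{\hfill$\Box$\vspace{2ex}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\capa}{\mathrm{Cap}}

\begin{document}

\begin{center}
{\large \bf A SHORT PROOF OF THE $n^{1/3}$ CRITERION FOR CRITICAL\\[.5ex]
RANDOM WALK IN RANDOM ENVIRONMENT ON TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}

\noindent{\bf ABSTRACT:}\\
Pemantle proved that critical RWRE on a tree of exponential growth passes
from recurrence to transience when the size of the tree is corrected by a
factor $\exp(cn^{1/3})$. This paper gives a short proof of that theorem.
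The only random walk estimates it draws on are the central limit theorem and
Kolmogorov's inequality, and the original lattice-or-density hypothesis is
not needed.
\vspace{3ex}

\section{Introduction}

The subject of this paper is the borderline between recurrence and
transience for random walk in a random environment (RWRE) on a tree. The
model arose in \cite{Pe1} from the study of reinforced random walk. Lyons and
Pemantle \cite{LP} showed that its type is decided by comparing two numbers,
the dimension of the tree and the backward push of the environment, provided
that they differ. Environments of mean zero and finite variance, whose push
vanishes, are treated by Pemantle and Peres \cite{PP}. When the two numbers
are equal and positive, Pemantle \cite{Pe2} found that the outcome depends
on a factor $\exp(cn^{1/3})$ in the size of the tree. His proof, apparently
the only one so far, rests on sharp asymptotics for a random walk confined
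between two curves and on the construction of a single ray of finite
resistance. The proof given here needs neither. The setting is as follows.

Throughout, $\Gamma$ is an infinite, locally finite, leafless tree with root
$\rho$. A vertex $\sigma$ has depth $|\sigma|$ and parent $\sigma'$, and
$\Gamma_n$ is the set of vertices of depth $n$. The relation
$\tau\le\sigma$ means that $\tau$ is $\sigma$ or an ancestor of $\sigma$. A
{\em ray} is an infinite self-avoiding path from $\rho$, and
$\partial\Gamma$ is the set of rays. The last common ancestor of two
vertices or rays is denoted by $\wedge$. The RWRE moves between neighbors
with positive random transition probabilities $q$, for which the variables
$$
X(\sigma)=\ln\frac{q(\sigma',\sigma)}{q(\sigma',\sigma'')},
\qquad |\sigma|\ge 2,
$$
are independent copies of a real random variable $X$. Its {\em backward
push} is
$$
\beta=-\ln\min_{0\le t\le 1}\E e^{tX}.
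$$

\begin{defn}
For a positive nonincreasing function $\phi$ on $\{0,1,2,\dots\}$ and a
probability measure $\mu$ on $\partial\Gamma$, put
$$
I_\phi(\mu)=\iint\frac{d\mu(\xi)\,d\mu(\eta)}{\phi(|\xi\wedge\eta|)},
$$
with $1/\phi(\infty)=\lim_n 1/\phi(n)$. The capacity of $\Gamma$ in gauge
$\phi$ is $\capa_\phi(\Gamma)=1/\inf_\mu I_\phi(\mu)$.
\end{defn}

The dimension $\dim(\Gamma)$ is the threshold value of $b$ for positive
capacity in gauge $e^{-bn}$. By \cite{LP}, the walk is almost surely
transient if $\dim(\Gamma)>\beta$ and almost surely recurrent if
$\dim(\Gamma)<\beta$. The critical case involves the following condition
from \cite{Pe2}.

\begin{defn}
The variable $X$ is {\em top-heavy} if $t\mapsto\E e^{tX}$ attains its
minimum over $[0,1]$ at a point $\lambda\in(0,1)$ and is finite at some
point larger than $\lambda$.
\end{defn}

\begin{thm}\label{main}
Let $\beta>0$. If $X=-\beta$ almost surely, then positive capacity of
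$\Gamma$ in gauge $e^{-\beta n}$ is necessary and sufficient for transience.
If $X$ is nondeterministic and top-heavy, then there are constants
$c_1,c_2\in(0,\infty)$, depending only on the law of $X$, such that:
\begin{quote}
$(i)$ the RWRE is almost surely recurrent whenever
$|\Gamma_n|\le e^{\beta n+c_1n^{1/3}}$ for all $n$;

$(ii)$ the RWRE is almost surely transient whenever $\Gamma$ has positive
capacity in gauge $\phi(n)=e^{-\beta n-c_2n^{1/3}}$.
\end{quote}
\end{thm}

\noindent{\bf Remark:} This contains Theorem~1 of \cite{Pe2}. That theorem
assumes in addition that $\dim(\Gamma)=\beta$ and, in the random case, that
$X$ is lattice or has an absolutely continuous component whose density is
bounded above and below near zero. Neither assumption is used here. As in
\cite{Pe2}, the constants $c_1$ and $c_2$ do not match. The deterministic
case is due to Lyons \cite{Ly1}.
\vspace{2ex}

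The proof estimates one number, the expected effective conductance.
Section~2 bounds it from above by means of a stopping time and from below by
means of a martingale. Section~3 gives the two facts about a centered random
walk that are needed to choose these, and Section~4 makes the choices.

Two changes to \cite{Pe2} account for most of the saving. First, transience
is obtained from a flow spread over many rays. The logarithms of the
conductances along them then need only be $O(n^{1/3})$ in absolute value,
with either sign allowed. Second, confinement to this range is imposed one
block of steps at a time, by asking each block to move back toward the
origin. The resulting likelihood ratios form a martingale, so everything
beyond the point where two paths separate drops out of the second moment. In
\cite{Pe2} that part of the paths requires a comparison of confinement
probabilities from different starting points, and this is where the
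lattice-or-density hypothesis enters.

The ingredients have a history. The network and the exponential tilt are
those of \cite{Pe2}. Lemma~\ref{lower} is a version of the weighted second
moment method of Lyons \cite{Ly2}, with martingale weights as in
multiplicative cascades \cite{KP}; see also Evans \cite{Ev}. First moment
bounds between two barriers go back to Kesten \cite{Ke}. They are used at
scale $n^{1/3}$ in \cite{Pe2} and, for regular or Galton--Watson trees, in
\cite{HS,FZ,FHS,Ja}. Cutting time into blocks of diffusive length is the
classical way to estimate confinement probabilities; see Mogul'skii
\cite{Mo}, and \cite[Section~3.2]{OV} for elementary bounds of this kind.
None of these results is assumed below.

\section{Reductions}

The type of the walk does not depend on the transition probabilities out of
the root. We may therefore take $X(\sigma)$ to be i.i.d.\ over all
$\sigma\ne\rho$, and regard the RWRE as the walk on the network in which the
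edge $\sigma'\sigma$ has conductance $e^{S(\sigma)}$, where
$$
S(\sigma)=\sum_{\rho<\tau\le\sigma}X(\tau).
$$
Attach a parent $\rho'$ to the root by an edge of conductance
$e^{S(\rho)}=1$. Let $C_n$ be the effective conductance between $\rho'$ and
$\Gamma_n$. Then $1\ge C_n\downarrow C$, the conductance from $\rho'$ to
infinity.

A flow that sends $\theta(\sigma)$ through each edge $\sigma'\sigma$ has
{\em strength} $\theta(\rho)$ and {\em energy}
$\sum_\sigma\theta(\sigma)^2e^{-S(\sigma)}$. The following textbook facts
will be used \cite[Chapters~2 and~3]{LPe}.
\begin{itemize}
\item[(a)] The walk is transient if and only if $C>0$. In that case the unit
current flow from $\rho'$ to infinity has finite energy and, the network
being a tree, is directed away from $\rho'$.
\item[(b)] If a set $\Pi$ of vertices meets every ray, then
$C\le\sum_{\sigma\in\Pi}e^{S(\sigma)}$.
\item[(c)] A flow from $\rho'$ to $\Gamma_n$ of strength $W$ and energy
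$\En$ satisfies $W^2\le C_n\En$ (Thomson's principle).
\end{itemize}
Changing finitely many $X(\sigma)$ multiplies the conductances by factors
bounded away from zero and infinity, so $\{C>0\}$ is a tail event. Hence the
RWRE is almost surely recurrent if $\E C=0$, and almost surely transient if
$\E C>0$.

Let $X_1,X_2,\dots$ be independent copies of $X$, realized as the
coordinates of sequence space, and put
$$
\F_k=\sigma(X_1,\dots,X_k),\qquad S_k=X_1+\dots+X_k,\qquad
R_k=\sum_{i=0}^k e^{-S_i}.
$$
An $\F_k$-measurable variable can be evaluated at a vertex $\sigma$ of depth
$k$, by substituting the values of $X$ along the path to $\sigma$. For
instance, $R_k$ becomes the resistance $R(\sigma)$ of the path from $\rho'$
to $\sigma$.

\begin{lem}\label{upper}
For every bounded $(\F_k)$-stopping time $T$,
$$
\E C\le\sum_{k\ge0}|\Gamma_k|\,\E\big[\min(1,e^{S_k});\,T=k\big].
$$
\end{lem}

\noindent{\bf Proof:} Let $\Pi$ be the set of vertices $\sigma$ at which the
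event $\{T=|\sigma|\}$ holds. This set meets every ray. By (b) and the bound
$C\le1$,
$$
C\le\min\Big(1,\sum_{\sigma\in\Pi}e^{S(\sigma)}\Big)
\le\sum_{\sigma\in\Pi}\min(1,e^{S(\sigma)}).
$$
Take expectations. \Cox

\begin{lem}\label{lower}
Let $(M_k)$ be a nonnegative $(\F_k)$-martingale with $M_0=1$, and suppose
that $\E[M_k^2R_k]\le B/\phi(k)$ for all $k\ge0$. Then
$\E C\ge\capa_\phi(\Gamma)/B$.
\end{lem}

\noindent{\bf Proof:} Fix $n$ and a probability measure $\mu$ on
$\partial\Gamma$ with $I_\phi(\mu)<\infty$. Write $\mu(\sigma)$ for the mass
of the rays through $\sigma$, and $M(\sigma)$ for $M_{|\sigma|}$ evaluated
at $\sigma$. For each $\sigma\in\Gamma_n$, send the amount
$\mu(\sigma)M(\sigma)$ along the path from $\rho'$ to $\sigma$. The total
flow has strength and energy
$$
W=\sum_{\sigma\in\Gamma_n}\mu(\sigma)M(\sigma),\qquad
\En=\sum_{\sigma,\tau\in\Gamma_n}
\mu(\sigma)\mu(\tau)\,M(\sigma)M(\tau)\,R(\sigma\wedge\tau).
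$$
The second formula comes from expanding the square on each edge. Clearly
$\E W=1$. Given the variables on the path to $\sigma\wedge\tau$, the weights
$M(\sigma)$ and $M(\tau)$ are independent, and each has mean
$M(\sigma\wedge\tau)$. So, with $k=|\sigma\wedge\tau|$,
$$
\E\big[M(\sigma)M(\tau)R(\sigma\wedge\tau)\big]=\E[M_k^2R_k]\le B/\phi(k).
$$
As $\phi$ is nonincreasing, summing gives $\E\,\En\le B\,I_\phi(\mu)$. By
(c) and the Cauchy--Schwarz inequality,
$$
1=(\E W)^2\le\big(\E\sqrt{C_n\En}\,\big)^2\le\E C_n\cdot B\,I_\phi(\mu).
$$
Let $n\to\infty$, using bounded convergence, and optimize over $\mu$. \Cox

\section{Large deviation estimates}

In this section $X$ is nondeterministic and top-heavy. Let $\Q$ be the law
under which the $X_i$ are i.i.d.\ with distribution
$e^{\beta+\lambda x}\,\P(X\in dx)$, so that
\begin{equation}\label{tilt}
\frac{d\Q}{d\P}=e^{\beta k+\lambda S_k}\quad\mbox{on }\F_k .
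\end{equation}
The function $\E e^{tX}$ is finite near $\lambda$ and has a local minimum
there. Under $\Q$, the steps therefore have mean zero and variance
$V\in(0,\infty)$. The two lemmas below say that keeping this walk within
distance of order $L$ from the origin for $L^3$ steps has a cost exponential
in $L$.

\begin{lem}\label{exit}
There is an $a>0$ such that, for all large integers $L$,
$$
\Q\big(|S_k|\le L\mbox{ for all }k\le L^3\big)\le e^{-aL}.
$$
\end{lem}

\begin{lem}\label{steer}
There are constants $K>0$ and $p\in(0,1)$ and a probability measure $\nu$ on
sequence space such that, for every integer $j\ge0$,
$$
\nu\le p^{-j}\,\Q\ \mbox{ on }\F_{j^3}
\qquad\mbox{and}\qquad
\nu\big(|S_k|\le 2Kj\mbox{ for all }k\le j^3\big)=1 .
$$
\end{lem}

\noindent{\bf Proofs:} On the event in Lemma~\ref{exit}, the increments of
the walk over $L$ consecutive blocks of $L^2$ steps are all at most $2L$ in
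absolute value. The event thus has probability at most
$\Q(|S_{L^2}|\le2L)^L$. By the central limit theorem, $\Q(|S_{L^2}|\le2L)$
tends to a limit less than one. This proves Lemma~\ref{exit}.

For Lemma~\ref{steer}, note that $\Q(S_m\ge0)$ and $\Q(S_m\le0)$ are
positive for every $m\ge1$ and tend to $1/2$. Choose $p>0$ so that all of
them are at least $2p$, and put $K=\sqrt{3V/p}$. For $j\ge1$, let block $j$
consist of the steps $k$ with $(j-1)^3<k\le j^3$; there are at most $3j^2$
of them. Writing $s=S_{(j-1)^3}$, call the block {\em good} if
$$
|S_k-s|\le Kj\ \mbox{ throughout the block}
\qquad\mbox{and}\qquad
s\,(S_{j^3}-s)\le0 .
$$
Condition on $\F_{(j-1)^3}$. The second requirement holds with probability
at least $2p$. By Kolmogorov's inequality, the first fails with probability
at most $3j^2V/(Kj)^2=p$. So whatever the past, the block is good with
probability at least $p$.

Define $\nu$ by sampling the blocks in order, each from its law under $\Q$
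conditioned to be good, given the blocks already sampled. Each conditioning
multiplies the density by at most $1/p$, so $\nu\le p^{-j}\Q$ on $\F_{j^3}$.
The increment over a good block points from $s$ toward the origin and has
size at most $Kj$, whence $|S_{j^3}|\le\max(|s|,Kj)$. By induction,
$\nu$-almost surely $|S_{j^3}|\le Kj$ for all $j$. Consequently
$|S_k|\le K(j-1)+Kj\le2Kj$ throughout block $j$, which proves
Lemma~\ref{steer}. \Cox

\section{Proof of the main theorem}

Suppose first that $X=-\beta$, and let $\phi(n)=e^{-\beta n}$. Then
$R_k\le(1-e^{-\beta})^{-1}/\phi(k)$, so Lemma~\ref{lower} with $M_k=1$ shows
that positive capacity implies transience. Conversely, if the walk is
transient, then by (a) the unit current flow has the form
$\theta(\sigma)=\mu(\sigma)$ for a probability measure $\mu$ on
$\partial\Gamma$, and
$$
I_\phi(\mu)\le\iint\sum_{i=0}^{|\xi\wedge\eta|}e^{\beta i}\,
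d\mu(\xi)\,d\mu(\eta)=\sum_\sigma\mu(\sigma)^2e^{\beta|\sigma|}<\infty .
$$

Now let $X$ be nondeterministic and top-heavy. For part~$(i)$, put
$\delta=\min(\lambda,1-\lambda)$ and choose $0<c_1<\min(\delta,a)$. Given a
large integer $L$, let $T$ be the smaller of $L^3$ and the first time that
$|S_k|>L$. The growth hypothesis gives $|\Gamma_k|e^{-\beta k}\le e^{c_1L}$
for $k\le L^3$. Also $e^{-\lambda x}\min(1,e^x)\le e^{-\delta|x|}$ for all
real $x$. Lemma~\ref{upper}, the change of measure~(\ref{tilt}) and
Lemma~\ref{exit} now yield
\begin{align*}
\E C&\le\sum_{k\le L^3}|\Gamma_k|e^{-\beta k}\,
\E_\Q\big[e^{-\lambda S_k}\min(1,e^{S_k});\,T=k\big]\\
&\le e^{c_1L}\,\E_\Q\,e^{-\delta|S_T|}
\;\le\; e^{c_1L}\big(e^{-\delta L}+e^{-aL}\big).
\end{align*}
Letting $L\to\infty$ gives $\E C=0$, so the RWRE is almost surely recurrent.

For part~$(ii)$, take $\nu$ from Lemma~\ref{steer} and let $M_k$ be the
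density of $\nu$ with respect to $\P$ on $\F_k$. These densities form a
nonnegative martingale under $\P$, with $M_0=1$. Fix $k\ge0$ and put
$j=\lceil k^{1/3}\rceil$, so that $\F_k\subseteq\F_{j^3}$ and
$k+1\le(j+1)^3\le e^{3j}$. By Lemma~\ref{steer} and~(\ref{tilt}),
$\nu$-almost surely
$$
M_k\le p^{-j}e^{\beta k+\lambda S_k}\le p^{-j}e^{\beta k+2Kj}
\qquad\mbox{and}\qquad
R_k\le(k+1)e^{2Kj}\le e^{(2K+3)j}.
$$
Set $c_2=4K+3+\ln(1/p)$ and $\phi(n)=e^{-\beta n-c_2n^{1/3}}$. Then
$$
\E[M_k^2R_k]=\E_\nu[M_kR_k]\le e^{\beta k+c_2j}\le e^{c_2}/\phi(k).
$$
Lemma~\ref{lower} gives $\E C\ge e^{-c_2}\,\capa_\phi(\Gamma)$. If the
capacity is positive, the RWRE is therefore almost surely transient. \Cox

\noindent Keywords: RWRE, tree, capacity, effective conductance, martingale,
tree-indexed random walk

\noindent Subject classification: Primary: 60K37. Secondary: 60G50, 60J45.

\end{document}
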